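\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\D{\mathbb{D}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Ecal{\mathcal{E}}
\newcommand\Fcal{\mathcal{F}}
\newcommand\Lcal{\mathcal{L}}
\newcommand\Mcal{\mathcal{M}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Rcal{\mathcal{R}}
\newcommand\Vcal{\mathcal{V}}
\newcommand\Wcal{\mathcal{W}}
\newcommand\Ycal{\mathcal{Y}}
\newcommand\Igot{\mathfrak{I}}
\newcommand\Fgot{\mathfrak{F}}
\renewcommand\imath{\mathfrak{i}}
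\newcommand\di{\partial}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\step[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\bf\Large Complete embedded minimal surfaces of finite total curvature:\\ Approximation, interpolation, and conformal structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We prove an approximation theorem with interpolation for complete embedded minimal surfaces of finite total curvature in $\R^n$, $n\ge5$, orientable or not. The bound on $n$ is sharp. The conformal structure and the flux are prescribed, and so are the multiplicities of the new ends, provided that they are large. We also show that every finitely punctured compact Riemann surface admits a complete conformal minimal embedding of finite total curvature into $\R^4$. This answers a question of Alarc\'on and Vrhovnik.

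\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm}
Embedded minimal surface, non-orientable surface, finite total curvature, Runge approximation, branched covering.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 53A10, 53C42, 30F15, 32E30.
}

\section{Introduction}\label{sec:intro}

By the theorems of Huber \cite{Huber} and of Chern and Osserman \cite{CO}, a complete minimal surface $X:N\to\R^n$ of finite total curvature is conformally a closed surface with finitely many punctures, and $\di X$ has a pole at each of them. If this pole has order $m+1$, the end is said to have {\em multiplicity} $m$. The map $X$ is proper, and its total curvature is
\begin{equation}\label{eq:JM}
2\pi\Big(\chi(N)-\sum_{\text{ends }p}m(p)\Big);
\end{equation}
see \cite{CO,JM} or \cite[Ch.\ 4]{AFLbook}. In $\R^3$ such a surface is rarely embedded. For instance, L\'opez and Ros \cite{LR} showed that the plane and the catenoid are the only embedded ones of genus zero. This paper deals with embeddedness in higher dimensions.

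We treat orientable and non-orientable surfaces together by means of the orientation cover. Let $\Sigma$ be a compact, possibly disconnected, Riemann surface with a fixed-point-free antiholomorphic involution $\Igot$ such that $\Sigma/\Igot$ is connected. Maps on the quotient correspond to $\Igot$-invariant maps on $\Sigma$. If $\Sigma$ is connected, the quotient is non-orientable. Otherwise $\Igot$ interchanges the two components of $\Sigma$, and an invariant map is just an arbitrary map on one of them.

The theory of {\em immersions} of finite total curvature is well developed. Pirola \cite{Pirola} proved that every finitely punctured compact Riemann surface carries a complete one in $\R^3$. Approximation theorems are due to L\'opez \cite{Lopez} for $n=3$ and to Alarc\'on and L\'opez \cite{AL22} for all $n$. The latter authors have recently settled the non-orientable case in \cite[Theorem 1.1]{AL26}.

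If the curvature is not controlled, minimal surfaces in $\R^n$, $n\ge5$, can be approximated by embedded ones. This was shown by Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL16,AFL20}, and Alarc\'on and Vrhovnik \cite{AV} allowed some of the ends to have finite total curvature. These proofs remove double points on larger and larger compact sets, and finiteness of the total curvature is lost in the limit; see the discussion in \cite[Sec.\ 1]{ALa}. It is asked in \cite[Sec.\ 1.1]{AV} whether every finitely punctured compact Riemann surface has a complete conformal minimal embedding of finite total curvature into $\R^4$, or at least into $\R^5$.

Our first result adds embeddedness and control of the ends to \cite[Theorem 1.1]{AL26}.

\begin{theorem}\label{th:main}
Let $\Sigma$ and $\Igot$ be as above, $\varnothing\ne E\subset\Sigma$ be a finite set, $K\subset\Sigma\setminus E$ be a smoothly bounded Runge compact domain (possibly disconnected), and $E',\Lambda\subset\mathring K$ be disjoint finite sets, all four of them $\Igot$-invariant. Set $M=\Sigma\setminus(E\cup E')$. Let $X:K\setminus E'\to\R^n$, $n\ge3$, be an $\Igot$-invariant complete conformal minimal immersion of finite total curvature. Let $\Fgot:H_1(M,\Z)\to\R^n$ be a homomorphism which agrees with $\Flux_X$ on loops in $K\setminus E'$ and satisfies $\Fgot\circ\Igot_*=-\Fgot$.

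Given $\epsilon>0$ and an integer $r\ge0$, there is an $\Igot$-invariant function $m_0:E\to\N$ with the following property. For every $\Igot$-invariant function $m:E\to\N$ with $m\ge m_0$, and with $m-m_0$ even if $n=3$, there is a full $\Igot$-invariant conformal minimal immersion $Y:M\to\R^n$ such that:
\begin{enumerate}[\rm (i)]
\item $Y$ is complete and has finite total curvature.
\item $Y-X$ extends to a harmonic map on $K$ of norm less than $\epsilon$.
\item $Y-X$ vanishes to order $r$ on $E'\cup\Lambda$.
\item $\Flux_Y=\Fgot$.
\item Each $p\in E$ is an end of $Y$ of multiplicity exactly $m(p)$.
\item If $X$ is injective on $\Lambda/\Igot$, then the induced map $M/\Igot\to\R^n$ is a proper embedding when $n\ge5$, and all its self-intersections are transverse when $n=4$.
\end{enumerate}
\end{theorem}

Conditions (i)--(iv) are those of \cite{AL22,AL26}, whose results are the starting point of our proof. The new conditions are (v) and (vi). Approximation by embeddings fails for $n\le4$, since a transverse self-intersection of $X$ survives small perturbations. The parity restriction cannot be dropped either. Indeed, the punctured null quadric in $\C^3$ has fundamental group $\Z_2$, so for small $\epsilon$ the values of $\di X$ along a loop in $\mathring K$ around a single end determine the parity of its multiplicity.

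Taking for $K$ a pair of discs and using \eqref{eq:JM}, we obtain the following.

\begin{corollary}\label{co:main}
Let $N$ be a closed connected conformal surface, orientable or not, with a nonempty finite set removed, and let $n\ge5$. For every sufficiently large $j\in\N$ there is a full proper conformal minimal embedding $N\to\R^n$ of total curvature $-2\pi j$.
\end{corollary}

In $\R^4$ general position no longer removes double points. Nevertheless, for orientable surfaces the existence problem has a positive answer there as well.

\begin{theorem}\label{th:R4}
Let $\Sigma$ be a connected compact Riemann surface and $\varnothing\ne E\subset\Sigma$ be a finite set. Then there is a proper, hence complete, conformal minimal embedding $\Sigma\setminus E\to\R^4$ of finite total curvature and vanishing flux.
\end{theorem}

This settles the question in \cite{AV}, and the dimension is optimal by \cite{LR}. It also solves, for finitely punctured compact surfaces, the problem of finding proper conformal minimal embeddings into $\R^4$ \cite[Problem 1.3]{AFL16}. Complex curves in $\C^2$ do not suffice for Theorem \ref{th:R4}: a smooth affine plane curve carries a nowhere vanishing algebraic $1$-form, and a general once-punctured surface of genus at least $2$ does not. We have not been able to decide whether Theorem \ref{th:R4} holds for all non-orientable surfaces.

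We prove Theorem \ref{th:main} in Section \ref{sec:main}. For $n\ge4$ we place the Weierstrass data in an $\Igot$-invariant bundle of isotropic planes, which makes the period problem linear. A Noetherian argument then gives one finite-dimensional family to which the transversality method of \cite{AF14,AFL16} applies on the whole surface.

The proof of Theorem \ref{th:R4} is independent and has two parts. In Section \ref{sec:harmonic} we construct a harmonic embedding $(z,\Re U,\Re V)$, with $z,U,V$ meromorphic on $\Sigma$. The idea of fixing a branched covering $z$ and choosing two harmonic functions in turn is taken from Alarc\'on and L\'opez \cite{ALh}, who obtained proper harmonic embeddings into $\R^4$ by an infinite recursion. Here each function is chosen in finitely many steps and its leading term is controlled. In Section \ref{sec:R4} we correct this map to a conformal one. The correction is small on compact sets but dominant at the ends, which come to follow an Enneper surface of high order. A divisibility condition on the exponents ensures that no double points appear. Embedded deformations of the classical Enneper surface in $\R^4$ were described by Soret and Ville; see \cite{SV1} and \cite[Sec.\ 2.2.5]{SV2}.

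\section{Preliminaries and notation}\label{sec:prelim}

We set $\N=\{1,2,\ldots\}$ and $\imath=\sqrt{-1}$, and $\D\subset\C$ is the open unit disc. For $a,b\in\C^n$ we write $a\cdot b=\sum a_jb_j$. To vanish to order $r$ always means to order at least $r$.

\subsection{Regular functions and periods}
Let $\Sigma$ be a compact Riemann surface, $E$ a finite set meeting each of its components, and $S=\Sigma\setminus E$. A function, or a section of a holomorphic vector bundle on $\Sigma$, is {\em regular} on $S$ if it is meromorphic on $\Sigma$ with no poles in $S$. A compact set $L\subset S$ is {\em Runge} if it has no holes, that is, if no component of $S\setminus L$ is relatively compact in $S$. The theorems of Bishop \cite{Bishop} and Royden \cite[Theorem 10]{Royden} combine as follows.

\begin{theorem}\label{th:BR}
Let $L\subset S$ be a Runge compact set. Every continuous function on $L$ which is holomorphic in $\mathring L$ is a uniform limit on $L$ of regular functions on $S$. These can be chosen to agree with it to a given order on a given finite subset of $\mathring L$.
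\end{theorem}

If $F\subset S$ is finite, the class $[\omega]\in H^1(S,F;\C)$ of a holomorphic $1$-form on $S$ records its integrals over loops and over paths with endpoints in $F$. It vanishes if and only if $\omega$ has a primitive which is zero on $F$.

\begin{lemma}\label{le:periods}
Let $\omega_1,\ldots,\omega_n$ be meromorphic $1$-forms on $\Sigma$, holomorphic on $S\setminus F$ and linearly independent over $\C$ on each component. Let $r$ be at least as large as their pole orders on $F$. Then
\[
f\longmapsto([f\omega_1],\ldots,[f\omega_n])\in H^1(S,F;\C)^n
\]
is surjective on the space of regular functions on $S$ vanishing to order $r$ on $F$.
\end{lemma}

\begin{proof}
Choose a finite piecewise smooth graph $\Gamma\subset S$ which is a deformation retract of $S$ and has $F$ among its vertices. It is Runge. If the lemma fails, there are relative cycles $c_i=\sum_ec_{i,e}\,e$, where $e$ runs over the edges and the $c_{i,e}\in\C$ are not all zero, such that $\sum_i\int_{c_i}f\omega_i=0$ for all admissible $f$. Fix an admissible $f_0$ with finitely many zeros and take $f=f_0g$. The identity holds for every regular $g$, and so, by Theorem \ref{th:BR}, for every continuous $g$ on $\Gamma$. Hence $\sum_ic_{i,e}\,\omega_i$ vanishes along each edge $e$, contradicting linear independence.
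\end{proof}

\subsection{Minimal surfaces}
A harmonic map $X:M\to\R^n$ on a Riemann surface is a conformal minimal immersion if and only if $\di X$ has no zeros and $\di X\cdot\di X=0$. Its flux is $\Flux_X(\gamma)=2\Im\int_\gamma\di X$. We call $X$ {\em full} if the components of $\di X$ are linearly independent over $\C$ on each component of $M$. If $M$ is a compact surface, possibly with boundary, punctured at finitely many interior points, then $X$ is complete and of finite total curvature if and only if $\di X$ has a pole at each puncture.

Given an involution $\Igot$, we write $\omega^*=\overline{\Igot^*\omega}$ for a meromorphic function or $1$-form $\omega$, and call $\omega$ {\em invariant} if $\omega^*=\omega$. If $X\circ\Igot=X$, then $\di X$ is invariant. The next statement is \cite[Theorem 1.1]{AL26} when $\Sigma$ is connected, and is contained in \cite[Theorems 1.2 and 6.1]{AL22} otherwise.

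\begin{theorem}[Alarc\'on and L\'opez]\label{th:AL}
Under the assumptions of Theorem \ref{th:main}, there is an $\Igot$-invariant conformal minimal immersion $Y:M\to\R^n$ satisfying {\rm (i)--(iv)}.
\end{theorem}

We may take this $Y$ to be full. It suffices to add to $K$ two small discs interchanged by $\Igot$, to define $X$ on them as a full immersion, and to decrease $\epsilon$.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Set $S=\Sigma\setminus E$ and $F=E'\cup\Lambda$. We may assume that $F\ne\varnothing$. Let $Y_0$ be a full immersion given by Theorem \ref{th:AL} with $\epsilon/2$ in place of $\epsilon$, and set $\phi=\di Y_0$. We shall find $Y$ in the form $Y_0+\Re Z$, where $Z:S\to\C^n$ is regular, invariant, small on $K$, and vanishes to order $r$ on $F$. Then (ii)--(iv) and fullness hold automatically, and (i) follows from (v).

\step{Step 1: Two properties of linear systems.}
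For a holomorphic vector bundle $\Wcal$ on $\Sigma$, let $\Rcal(\Wcal)$ denote its space of regular sections on $S$. We say that a linear subspace $\Vcal\subset\Rcal(\Wcal)$ {\em interpolates} if its elements take arbitrarily prescribed values at any four distinct points of $S\setminus F$.

\begin{lemma}\label{le:linear}
{\rm (a)} If $\Vcal$ interpolates, then so does a finite-dimensional subspace of $\Vcal$.

{\rm (b)} If $\Vcal$ has finite codimension in $\Rcal(\Wcal)$, then there is $j_0\in\N$ such that, for all $p\in E$ and $j\ge j_0$, some element of $\Vcal$ has pole order exactly $j$ at $p$ and less than $j_0$ at the other points of $E$.
\end{lemma}

\begin{proof}
(a) The quadruples of distinct points of $S\setminus F$ form an algebraic variety, and $\Wcal$ and its regular sections are algebraic. For a finite-dimensional $\Vcal_0\subset\Vcal$, the quadruples at which evaluation on $\Vcal_0$ is not surjective form a Zariski closed set. By the Noetherian property we can choose $\Vcal_0$ so that this set is minimal. It is then empty, since any one of its points could be removed by enlarging $\Vcal_0$.

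(b) Let $\Vcal'$ be a finite-dimensional complement of $\Vcal$. Choose $j_0$ larger than all pole orders in $\Vcal'$ and such that $H^1(\Sigma,\Wcal\otimes\Ocal((j-1)p))=0$ for all $j\ge j_0$ and $p\in E$, working on the component containing $p$. Then $\Wcal$ has a meromorphic section whose only pole is at $p$, of order $j$. Subtract its component in $\Vcal'$.
\end{proof}

\step{Step 2: A bundle of isotropic planes.}
In this step and the next, $n\ge4$.

\begin{claim}
There is a holomorphic subbundle $W\subset\Sigma\times\C^n$ of rank $2$ such that $\phi$ takes values in $W$, every vector $a$ in $W$ satisfies $a\cdot a=0$, and $W_{\Igot(x)}=\overline{W_x}$ for all $x\in\Sigma$.
\end{claim}

\begin{proof}
Theorem \ref{th:AL} gives a full invariant complete conformal minimal immersion $S\to\R^3$ of finite total curvature. Ratios of the components of its $(1,0)$-differential provide nonconstant invariant meromorphic functions $\alpha,\beta$ with $1+\alpha^2+\beta^2=0$. The invariant maps
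\[
e_1=(1,\alpha,\beta,0,0,\ldots,0),\qquad e_2=(-\alpha,1,0,\beta,0,\ldots,0)
\]
are independent at a general point and satisfy $e_i\cdot e_j=0$ for all $i,j$. The orbit of a nonzero vector under the real orthogonal group spans $\C^n$. So, applying one real orthogonal matrix to $e_1$ and $e_2$, we may assume that $\phi\cdot e_1\not\equiv0$. The invariant form
\[
\psi=(\phi\cdot e_1)e_2-(\phi\cdot e_2)e_1\not\equiv0
\]
satisfies $\psi\cdot\psi=\psi\cdot\phi=0$. It is not proportional to $\phi$, because $\psi\cdot e_1=0$. The planes spanned by $\phi$ and $\psi$ define a meromorphic, hence holomorphic, map from $\Sigma$ to the Grassmannian, and this gives $W$.
\end{proof}

\step{Step 3: General position for $n\ge4$.}
Set $\Wcal=W\otimes T^*\Sigma$. Let $\Vcal$ be the space of regular maps $Z:S\to\C^n$ which vanish to order $r+2$ on $F$ and satisfy $dZ\in\Rcal(\Wcal)$. Then $d\Vcal$ has finite codimension in $\Rcal(\Wcal)$.

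The sections $(Z,dZ)$, $Z\in\Vcal$, of $\C^n\oplus\Wcal$ interpolate. Indeed, let $A\subset S\setminus F$ consist of four points. Choose $\sigma\in\Rcal(\Wcal)$ vanishing to order $r+1$ on $F$ and with prescribed values on $A$. By Lemma \ref{le:periods} and the fullness of $Y_0$, we can give $\sigma+f\phi$ any class in $H^1(S,F\cup A;\C)^n$, using a regular function $f$ which vanishes to high order on $F\cup A$. In particular, we can make it exact, with a primitive that is zero on $F$ and has prescribed values on $A$. Let $\Vcal_0\subset\Vcal$ be the finite-dimensional subspace given by Lemma \ref{le:linear}(a).

Let $j_0$ be given by Lemma \ref{le:linear}(b) for $d\Vcal$. Take for $m_0$ a constant larger than $j_0$ and than all pole orders of $\phi$ and of the forms in $d\Vcal_0$. Let $m\ge m_0$, and write $E$ as a disjoint union $E^+\cup\Igot(E^+)$. There is $Z_1\in\Vcal$ such that $dZ_1$ has pole order $m(p)+1$ at each $p\in E^+$ and less than $j_0$ on $\Igot(E^+)$. We rescale $Z_1$ to make it small on $K$. For $Z\in\Vcal_0$ define
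\[
Y_Z=Y_0+\Re\big((Z_1+Z)+(Z_1+Z)^*\big).
\]
This map is harmonic and $\Igot$-invariant. The form $\di Y_Z$ takes values in $W$, so it is null. It has a pole of order $m(p)+1$ at each $p\in E$, and it agrees with $\phi$ on $\Lambda$.

By the choice of $\Vcal_0$, the real affine maps
\[
\Vcal_0\ni Z\longmapsto\di Y_Z(x)\in\Wcal_x,\qquad
\Vcal_0\ni Z\longmapsto Y_Z(x)-Y_Z(y)\in\R^n
\]
are surjective for all $x\in M\setminus\Lambda$ and $y\in M\setminus\{x,\Igot(x)\}$. By Sard's theorem, for almost every $Z$ the section $\di Y_Z$ and the map $(x,y)\mapsto Y_Z(x)-Y_Z(y)$ are transverse to zero on these sets. Take such a $Z$ close to $0$ and set $Y=Y_Z$.

Since $\Wcal$ has real rank $4$, $\di Y$ has no zeros. If $n\ge5$ the difference map has no zeros either, and if $n=4$ its zeros are transverse intersections. Pairs of points of $\Lambda$ are covered by the hypothesis in (vi). As $Y$ is proper, this proves the theorem for $n\ge4$.

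\step{Step 4: The case $n=3$.}
Here we use a deformation of the same type as the sprays in \cite{AL26}. Set $\eta=\phi_1+\imath\phi_2$, so that $\eta\eta^*=-\phi_3^2$. The forms $\eta$ and $\eta^*$ have no common zero in $M$. Hence, on $S\setminus F$, the divisor of $\eta$ is $2B$ and that of $\phi_3$ is $B+\Igot(B)$, for an effective divisor $B$. Let $\Fcal\subset\Rcal(\Ocal(B))$ consist of the functions vanishing to a fixed large order on $F$. For $f\in\Fcal$, the data
\[
\eta_f=(1+f)^2\eta,\qquad \phi_{3,f}=(1+f)(1+f^*)\phi_3
\]
determine an invariant null form $\phi_f$. The difference $\phi_f-\phi$ is regular on $S$ and vanishes to order $r$ on $F$. At $x\in S\setminus F$, the form $\phi_f$ vanishes only if the section $1+f$ of $\Ocal(B)$ vanishes at both $x$ and $\Igot(x)$.

Let $H=H^1(S,F;\C)$, let $H_\Igot\subset H$ be the real subspace fixed by $*$, and define
\[
\Pcal(f)=([\eta_f-\eta],[\phi_{3,f}-\phi_3])\in H\times H_\Igot .
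\]
The differential $d\Pcal_0(f)=(2[f\eta],[f\phi_3]+[f\phi_3]^*)$ is surjective by Lemma \ref{le:periods}. Its kernel contains the space $\{f\in\Fcal:[f\eta]=[f\phi_3]=0\}$, which has finite codimension and interpolates, as in Step 3.

Let $\Fcal_j\subset\Fcal$ consist of the functions with pole orders at most $j$ on $E$. We regard them as sections of $\Lcal=\Ocal(B+jE)$. By Lemma \ref{le:linear} we can fix $j\ge j_0$ so large that $d\Pcal_0|_{\Fcal_j}$ is surjective and its kernel maps onto $\Lcal_x\oplus\Lcal_{\Igot(x)}$ for every $x$ in the compact set $\Sigma\setminus\mathring K$. Here part (a) of the lemma is used for $x\notin E$, and part (b) for $x\in E$.

Let $\mu(p)$ be the multiplicity of $Y_0$ at $p\in E$, and set $m_0=\mu+2j+2$. Given $m$, choose $f_1\in\Fcal$ with pole order $(m(p)-\mu(p))/2>j$ at each $p\in E$. Let $O$ be a small neighborhood of $0$ in $\Fcal_j$. For small real $s\ne0$, the implicit function theorem shows that
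\[
\Mcal=\{f\in sf_1+O:\Pcal(f)=0\}
\]
is a nonempty real manifold whose tangent spaces are close to $\ker d\Pcal_0|_{\Fcal_j}$. By compactness, they still map onto $\Lcal_x\oplus\Lcal_{\Igot(x)}\cong\R^4$ for all $x\in\Sigma\setminus\mathring K$. By Sard's theorem, for almost every $f\in\Mcal$ the form $\phi_f$ has no zeros in $S\setminus K$. It has none in $K\setminus E'$ either, being close to $\phi$ there. Since $\Pcal(f)=0$, we have $\phi_f-\phi=dZ$ with $Z|_F=0$, and then $Z^*=Z$. The pole order of $\phi_f$ at $p\in E$ is $m(p)+1$, so $Y=Y_0+2\Re Z$ satisfies the theorem. \qed

\section{Harmonic embeddings with controlled poles}\label{sec:harmonic}

From now on $\Sigma$ is a connected compact Riemann surface of genus $g$, and we reset the notation. Let $E=\{p_0,p_1,\ldots,p_m\}$ with $m\ge0$. Set $M=\Sigma\setminus E$ and $S=\Sigma\setminus\{p_0\}$, and let $\Acal$ be the space of regular functions on $S$.

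\begin{proposition}\label{pr:harmonic}
There are integers $d\ge3$ and $k>l\ge2$ with $l\mid k-1$, functions $U,V\in\Acal$, and a meromorphic function $z$ on $\Sigma$ with polar divisor $dp_0+p_1+\cdots+p_m$, such that the following hold.
\begin{enumerate}[\rm ({P}1)]
\item $(z,\Re U,\Re V):M\to\C\times\R^2$ is an injective immersion.
\item Write $z=w^d$ near $p_0$, and set $A=(k-1)d+1$ and $B=ld-1$. Then $U=\kappa w^A(1+o(1))$ and $V=\lambda w^B(1+o(1))$ at $p_0$, for constants $\kappa,\lambda\ne0$. Whenever $|\zeta|=1$, the map $w\mapsto(\Re(\kappa w^A),\Re(\lambda w^B))$ is injective on $\{0\}\cup\{w\in\C:w^d=\zeta\}$.
\item The numbers $\Re V(p_1),\ldots,\Re V(p_m)$ are distinct.
\item The $1$-form $(dU^2+dV^2)/dz$ is holomorphic on $M$.
\item Every class in $H^1(M,\C)$ contains $P(z)\,dU$ for some polynomial $P$ of degree at most $k-2$.
\end{enumerate}
\end{proposition}

In Steps 1 to 5 of the proof we work on $S$, with a function $z\in\Acal$. We cut $S$ into sheets along a graph and choose $\Re V$ to separate the fibers of $z$ on this graph. The set where $\Re V$ fails to separate then meets the graph in only finitely many points, so $\Re U$ can be taken nearly locally constant on most of that set. The other ends are created in Step 6.

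\step{Step 1: The branched covering and its sheets.}
Choose a real analytic Jordan arc $\alpha\subset S$ with $p_1,\ldots,p_m$ in its interior. Choose a holomorphic coordinate $\xi_0$ near $\alpha$ such that $\xi_0(\alpha)=[-\imath,\imath]$ and $q_0:=\xi_0^{-1}(0)\notin E$. By Theorem \ref{th:BR}, some $z\in\Acal$ is injective near $\alpha$. Fix an {\em odd} integer $d\ge2g+3$ not less than its pole order.

By the Riemann--Roch theorem, every effective divisor of degree at most $4$ on $S$ imposes independent conditions on $H^0(\Sigma,\Ocal(dp_0))$. A dimension count shows that, after a generic small perturbation in this space, $z$ has pole order exactly $d$, its critical points are simple, and its critical values are distinct and lie off $z(\alpha)$. Denote the critical points by $q_1,\ldots,q_N$, where $N=2g+d-1$. Rescale $z$ so that $\D$ contains $z(\alpha)$ and the critical values. Then $w=z^{1/d}$ identifies $z^{-1}(\C\setminus\D)$ with $\{|w|\ge1\}$. Set
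\[
\varrho=\max\{1,|z|^{1/d}\},\qquad Q=\{q_0,\ldots,q_N,p_1,\ldots,p_m\},\qquad j_0=\frac{d+1}2 .
\]

\begin{claim}\label{cl:cuts}
There are disjoint closed sets $T_+,T_-,T_0\subset\C$ with the following properties.
\begin{enumerate}[\rm ({T}1)]
\item $T_\pm$ is a tree made of the ray $\pm[1,\infty)$ and of smooth arcs in $\D\cup\{\pm1\}$, called legs, which join $\pm1$ to critical values, meet only at $\pm1$, and are straight near their other endpoints. Each critical value ends exactly one leg. The two lifts of a leg which meet at the critical point start at conjugate points $w$ and $\bar w$.
\item $S\setminus z^{-1}(T_+\cup T_-)$ consists of $d$ sheets $\Omega_1,\ldots,\Omega_d$, and the part of $\Omega_j$ in $\{|w|>1\}$ is given by $(j-1)\pi/d<|\arg w|<j\pi/d$. Moreover, $\alpha\subset\Omega_{j_0}$.
\item $T_0$ is a smoothly embedded line which coincides with the imaginary axis outside $\D$. It meets $z(\alpha)$ only at $z(q_0)$, and near this point it is the image of $\{\xi_0\in\R\}$.
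\end{enumerate}
\end{claim}

\begin{proof}
We use the Clebsch--Hurwitz theorem for the disc, in the following form; see \cite{Kluitmann} or \cite[Sec.\ 1]{MP}. Consider a connected simple $d$-sheeted covering of $\overline\D$ with $N$ critical values, and number the fiber over $1$. Suppose that $N$ transpositions generate the symmetric group and that their product is the boundary monodromy. Then they are the successive monodromies of a system of arcs from $1$ to the critical values, disjoint except at $1$.

Give a point $w$ over $\pm1$ the label $j$ if $(j-1)\pi/d<|\arg(e^{\imath t}w)|<j\pi/d$ for small $t>0$. Counterclockwise transport along the upper and the lower unit semicircle acts on the labels by
\[
\sigma_+=(1\;2)(3\;4)\cdots(d-2\;\,d-1),\qquad \sigma_-=(2\;3)(4\;5)\cdots(d-1\;\,d),
\]
respectively. The factors of $\sigma_+$ interchange conjugate points over $-1$, and those of $\sigma_-$ interchange conjugate points over $1$. Apply the theorem to the following list: first the factors of $\sigma_+$, with $(1\;2)$ written $2g+1$ times, and then the factors of $\sigma_-$.

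Draw an arc $\beta$ through $\D$ from $1$ to $-1$, leaving the first group of arcs above it and the second group below it. The loop formed by the upper semicircle and $\beta$ has monodromy $\sigma_+$. Therefore transport along $\beta$ preserves labels. Slide the initial points of the first group along $\beta$ to $-1$. This gives (T1). The set $\C\setminus(T_+\cup T_-)$ is a simply connected domain, and it contains a path which starts just above $1$, follows $\beta$, and ends just below $-1$. This gives the description of the sheets in (T2).

Let $\D'$ be $\D$ with the critical values removed. As $z^{-1}(\D')$ is connected, we can shrink $z(\alpha)$ and drag it through $\D'$ until its lift lies in $\Omega_{j_0}$. Extend this motion to a compactly supported isotopy of $\D'$, and replace $T_\pm$ by their preimages under the final map. Now $\alpha\subset\Omega_{j_0}$. Finally, $T_0$ is obtained by joining $\imath$ to $-\imath$ in $\D\setminus(T_+\cup T_-)$ by an arc crossing $z(\alpha)$ once.
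\end{proof}

Set $T=T_+\cup T_-\cup T_0$ and $\tilde T=z^{-1}(T)$. In $\{|w|\ge1\}$, the set $\tilde T$ is given by $\arg w\in\frac{\pi}{2d}\Z$. Following the lifts of the legs and of $T_0$, we see that
\begin{equation}\label{eq:escape}
\text{no component of $\tilde T\setminus\{q_0,\ldots,q_N\}$ is relatively compact in $S$.}
\end{equation}
The lift of $T_0$ divides $\Omega_{j_0}$ into two halves. In $\{|w|>1\}$ we have $\Re w>0$ on one of them and $\Re w<0$ on the other. Define a locally constant function $u_0$ on $S\setminus\tilde T$ by giving it the values $1/2$ and $-1/2$ on these halves, and the value $j_0-j$ on $\Omega_j\setminus\tilde T$ for $j\ne j_0$. Then $|u_0|\ge1/2$, and $u_0$ is injective on every fiber of $z$ over $\C\setminus T$. Moreover,
\begin{equation}\label{eq:u0}
\text{in $\{|w|>1\}\setminus\tilde T$, $u_0$ has the sign of $\Re w$ and orders each fiber as $\Re w$ does.}
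\end{equation}

\step{Step 2: Prescribing a leading term.}
Fix $n_0>2g+3\,\#Q$, so that $H^1(\Sigma,\Ocal(n_0p_0-3Q))=0$. For $R\ge1$, let $\chi_R:S\to[0,1]$ be a smooth function of $\varrho$ which is $0$ for $\varrho\le R+1/2$ and $1$ for $\varrho\ge R+1$.

\begin{claim}\label{cl:tail}
Let $\Psi_\nu$ be holomorphic functions on $\{|w|\ge R\}$, meromorphic at $p_0$, which tend to $0$ uniformly on $\{R\le|w|\le R+1\}$. Then there are smooth functions $\psi_\nu$ on $S$, vanishing to order $3$ on $Q$, such that $\chi_R\Psi_\nu+\psi_\nu\in\Acal$ and $\sup_S\varrho^{-n_0}|\psi_\nu|\to0$.
\end{claim}

\begin{proof}
The operator $\bar\di$ on sections of $\Ocal(n_0p_0-3Q)$ is surjective. By elliptic estimates it has a right inverse which is bounded in the uniform norms. Apply this inverse to $-\Psi_\nu\bar\di\chi_R$.
\end{proof}

\step{Step 3: Construction of $V$.}
For $1\le i\le N$ choose a coordinate $\xi_i$ at $q_i$ in which $z-z(q_i)$ is a constant multiple of $\xi_i^2$ and $\tilde T$ is the real axis. For small $\varepsilon>0$ set
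\[
D_0=\{|\Re\xi_0|\le\varepsilon,\ |\Im\xi_0|\le1\},\qquad D_i=\{|\xi_i|\le\varepsilon\}\quad(i\ge1).
\]
The sets $z(D_i)\subset\D$ are disjoint, and $\tilde T\cap D_i=\{\xi_i\in\R\}\cap D_i$. Let $D_i'\subset\mathring D_i$ be a slightly smaller concentric closed rectangle or disc, with $p_1,\ldots,p_m\in\mathring D_0'$.

Fix $0<\eta<\pi/(4d)$ and set $v_0=\Re(e^{\imath\eta}w)$ on $\tilde T\cap\{|w|\ge1\}$. Consider the points of $\tilde T$ with $|w|=1$. Among them, $\Re w>\Re w'$ implies $v_0(w)>v_0(w')$, and $v_0$ separates conjugate points. Also, $v_0$ has the sign of $\Re w$ when $\Re w\ne0$, and $v_0(\pm\imath)=\mp\sin\eta$.

The part of $\tilde T$ over $\overline\D$ consists of arcs of two kinds. Those of the first kind join conjugate points: they are the lifts of $T_0\cap\overline\D$ and the unions of two lifts of a leg meeting at a critical point. Those of the second kind are the remaining lifts of legs. Extend $v_0$ continuously, so that it is monotone on the arcs of the first kind and constant on the others. We can do so with $v_0=a_i+b_i\xi_i$ on $\tilde T\cap D_i$, where $a_i,b_i\in\R$, $b_i\ne0$, and $a_0=0$, and with $v_0$ constant on the part of $\tilde T$ in each other component of $z^{-1}(z(D_i))$. By the previous paragraph, $v_0$ is injective on every fiber over $T$ and vanishes only at $q_0$.

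The same formulas extend $v_0$ to a continuous function $V_0$ on $L=z^{-1}\big(T\cup\bigcup_iz(D_i)\big)$ which is holomorphic in $\mathring L$. The set $L\cap\{\varrho\le4\}$ is Runge, being the preimage of a plane compact set with connected complement. Let $V_1\in\Acal$ approximate $V_0$ closely on it and agree with $V_0$ on $Q$. Apply Claim \ref{cl:tail} with $R=1$ to
\[
\Psi_l=e^{-\imath\eta}(w/3)^{ld-1},\qquad l\in4\N,
\]
and set $V=V_1+\chi_1\Psi_l+\psi_l$ and $v=\Re V$.

On $\tilde T\cap\{|w|\ge1\}$ we have $w^{ld}>0$, and so $\Re\Psi_l=(|w|/3)^{ld-1}v_0/|w|$. Thus the term $\chi_1\Psi_l$ only widens the gaps between the values of $v_0$ on a fiber, and between these values and $0$. For large $l$, the gaps which it creates dominate $|V_1|+|\psi_l|$ on all of $\tilde T\cap\{|w|\ge4\}$. Fix such a large $l$, with $B=ld-1$ exceeding $n_0$ and the pole order of $V_1$. Then $V=\lambda w^B(1+O(1/w))$ with $\arg\lambda=-\eta$.

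Consider the closed set
\[
C=\{v=0\}\cup\{q_1,\ldots,q_N\}\cup\{x\in S:(z,v)(x)=(z,v)(y)\text{ for some }y\ne x\}.
\]
If the approximation is close and $l$ is large, then compactness and the Cauchy estimates give the following.
\begin{enumerate}[\rm ({V}1)]
\item $C\cap\tilde T=\{q_0,\ldots,q_N\}$.
\item $C\cap z^{-1}(z(D_i'))$ is a smooth arc $\alpha_i\subset D_i'$ through $q_i$, which is $\mathcal C^1$-close to the imaginary axis, and $dV\ne0$ on $D_i'$.
\item Over $z(D_0')$ the function $v$ is injective on fibers. Its zero set there is $\alpha_0$, which contains $p_1,\ldots,p_m$.
\item For $i\ge1$, $v$ has no zeros over $z(D_i')$, and the pairs there with the same value of $(z,v)$ are the pairs $\{\xi_i,-\xi_i\}\subset\alpha_i$.
\end{enumerate}

\step{Step 4: Functions of constant sign on the ends of $C$.}
Let $\omega$ range over $0$ and the $d$-th roots of unity other than $1$. For a function $f$ on $\{|w|>1\}$ write $\Delta_0f=f$, and $\Delta_\omega f(w)=f(w)-f(\omega w)$ if $\omega\ne0$. Then $C\cap\{|w|>1\}$ is the union of the sets $\{\Re\Delta_\omega V=0\}$.

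Since $\omega^B=\bar\omega$, near $p_0$ we can write
\[
\Delta_\omega V=\lambda(1-\bar\omega)\,w_\omega^B,
\]
where $w_\omega=w+O(1)$ is holomorphic. Hence $\{\Re\Delta_\omega V=0\}$ consists there of the curves $\{\arg w_\omega=\theta\}$, where
\[
B\theta-\eta\in\frac{\pi j}d+\pi\Z\ \text{ if }\omega=e^{2\pi\imath j/d},\qquad
B\theta-\eta\in\frac\pi2+\pi\Z\ \text{ if }\omega=0 .
\]
All these directions belong to the set $\Theta=\big(\frac\eta B+\frac{2\pi}J\Z\big)/2\pi\Z$, where $J=4dB$. As $d$ is odd, each $\theta\in\Theta$ occurs for at most one $\omega$. If it occurs, we denote the curve by $\Gamma_\theta$ and set $x_\theta=e^{-\imath\theta}w_\omega$, so that $x_\theta>0$ on $\Gamma_\theta$. Otherwise we set $x_\theta=e^{-\imath\theta}w$. In statements about $\Gamma_\theta$, the letter $\omega$ denotes the value associated with $\theta$.

If $\omega\ne0$, the rotation $w\mapsto\omega w$ maps $\Gamma_\theta$ to $\Gamma_{\theta'}$, where $\theta'=\theta+\arg\omega$, and
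\begin{equation}\label{eq:paired}
x_{\theta'}(\omega w)=\Big|\frac{\Delta_\omega V(w)}{\lambda(1-\bar\omega)}\Big|^{1/B}=x_\theta(w),\qquad w\in\Gamma_\theta .
\end{equation}
By the choice of $\eta$, the set $\Theta$ is disjoint from $\frac\pi{2d}\Z$. Therefore
\[
s_\theta:=\Re\big((1-\omega)e^{\imath\theta}\big)\ne0 .
\]
By \eqref{eq:u0} and (V1), $\Delta_\omega u_0$ has the sign of $s_\theta$ on $\Gamma_\theta$ near $p_0$.

We need functions with the same signs and arbitrarily fast growth. Powers of $w$ are unsuitable, since the curves $\Gamma_\theta$ are not straight and high powers may oscillate along them.

\begin{claim}\label{cl:sign}
There are $c,c'>0$ and $R>1$ such that, for every $n\in J\N$, the function $\Phi_n=w\sum_{\vartheta\in\Theta}(x_\vartheta+c)^n$ satisfies
\[
s_\theta\,\Re\Delta_\omega\Phi_n\ge c'(x_\theta+c)^n\quad\text{on each curve }\Gamma_\theta\cap\{|w|\ge R\}.
\]
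\end{claim}

\begin{proof}
Work on $\Gamma_\theta$ and write $x=x_\theta$. For $\vartheta\in\Theta$, the number $\mu=e^{\imath(\vartheta-\theta)}$ is a $J$-th root of unity, and $\mu x_\vartheta=x+O(1)$. If $c$ and $x/c$ are large, then
\[
\frac{\mu(x_\vartheta+c)}{x+c}=\frac{1+(\mu c+O(1))/x}{1+c/x}
=\exp\Big(\frac cx\big(\mu-1+O(1/c+c/x)\big)\Big).
\]
For $\mu=1$ the left-hand side is exactly $1$, and for $\mu\ne1$ we have $\Re(\mu-1)<0$. Raising to the power $n$ and summing, we get
\[
\sum_{\vartheta\in\Theta}(x_\vartheta+c)^n=(x+c)^n\big(\Ecal(nc/x)+o(1)\big),\qquad
\Ecal(t)=\sum_{\mu^J=1}e^{t(\mu-1)}.
\]
Here $o(1)$ tends to $0$ with $1/c+c/x$, {\em uniformly in $n$}, because $\sup_{t\ge0}|e^{ta'}-e^{ta}|\to0$ as $a'\to a$ whenever $\Re a<0$.

Now $\Ecal(t)=Je^{-t}\sum_{i\ge0}t^{Ji}/(Ji)!$ is positive for $t\ge0$ and tends to $1$ at infinity. So it lies between two positive constants. Using \eqref{eq:paired} and $w=x(e^{\imath\theta}+o(1))$, we obtain
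\[
\Re\Delta_\omega\Phi_n=x(x+c)^n\big(s_\theta\,\Ecal(nc/x)+o(1)\big).
\]
It remains to choose first $c$ and then $R$ large.
\end{proof}

We enlarge $R$ so that all the assertions of this step hold on $\{|w|\ge R\}$.

\step{Step 5: Construction of $U$.}
Choose $R_1$ such that $|x_\vartheta+c|\le R_1/2$ on $\{R\le|w|\le R+1\}$ for all $\vartheta\in\Theta$. Then choose $R_2>R+1$ such that $x_\theta+c\ge2R_1$ on each curve $\Gamma_\theta\cap\{|w|\ge R_2\}$.

Let $\hat C$ be the union of $C\cap\{\varrho\le R_2\}$ with its holes. It is a Runge compact set. By (V1) and \eqref{eq:escape}, $\hat C\cap\tilde T=\{q_0,\ldots,q_N\}$. Both components of $D_i'\setminus\alpha_i$ avoid $C$ and meet $\tilde T$, so $\hat C\cap D_i'=\alpha_i$.

Set $U_0=u_0$ on $\hat C\setminus\bigcup_i\mathring D_i'$. For $i\ge1$ the endpoints of $\alpha_i$ lie in one fiber, so $u_0$ takes different values at them. At the endpoints of $\alpha_0$ it takes the values $\pm1/2$. Extend $U_0$ to each $\alpha_i$ as a real, continuous, strictly monotone function. In particular,
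\begin{equation}\label{eq:half}
|U_0(p_j)|<1/2,\qquad j=1,\ldots,m.
\end{equation}
Consider the local coordinate $y=\frac12(V(\xi_i)-V(-\xi_i))$ at $q_i$, $i\ge1$, and $y=V-V(p_j)$ at $p_j$, $j\ge1$. In it, $C$ is the imaginary axis. We can therefore arrange that, near each of these points, $U_0$ equals a real constant plus or minus $\imath y$. Extend $U_0$ by this formula to very small closed discs $\{|y|\le\varepsilon'\}$. The union $L'$ of $\hat C$ and these discs is still Runge.

Let $U_1\in\Acal$ approximate $U_0$ closely on $L'$, with $U_1-U_0$ vanishing to order $3$ at the centers of the discs. Every holomorphic function $f$ on $S$ which is close enough to $U_0$ on $L'$ has the following properties.
\begin{enumerate}[\rm ({U}1)]
\item $\Re f(x)\ne\Re f(y)$ if $x\ne y$, $(z,v)(x)=(z,v)(y)$, and $\varrho(x)\le R_2$.
\item $\Re f(x)\ne\Re f(p_j)$ if $j\ge1$, $x\ne p_j$, $v(x)=0$, and $\varrho(x)\le R_2$.
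\end{enumerate}
Indeed, $U_0$ has them by (V1)--(V4), \eqref{eq:half}, and the properties of $u_0$. They persist near the centers of the discs by the Cauchy estimates, and elsewhere by compactness. On $\Gamma_\theta\cap\{R\le|w|\le R_2\}$, the differences in (U1) and (U2) have the sign of $s_\theta$.

We make one further small adjustment of $U_1$. Let $\gamma_1,\ldots,\gamma_{2g}$ be loops in $M$ forming a basis of $H_1(S,\Z)$. Choose polynomials $\Pi_1,\ldots,\Pi_{2g}$ of degree at most $2g+m$ whose derivatives are linearly independent and vanish at the distinct points $z(p_1),\ldots,z(p_m)$. By Lemma \ref{le:periods} there is $f\in\Acal$, vanishing to order $3$ on $Q$, such that the numbers $\int_{\gamma_i}\Pi_j(z)\,df=-\int_{\gamma_i}f\,\Pi_j'(z)\,dz$ form the identity matrix. Adding a small generic multiple of $f$ to $U_1$, we make the matrix $\big(\int_{\gamma_i}\Pi_j(z)\,dU_1\big)$ invertible.

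Now apply Claim \ref{cl:tail} to the functions $R_1^{-n}\Phi_n$, $n\in Jdl\,\N$, and set
\[
U=U_1+\chi_RR_1^{-n}\Phi_n+\psi_n,\qquad k=1+n/d,\qquad h=(\Re U,\Re V).
\]
Then $l\mid k-1$ and $A=n+1$. For large $n$, the function $U_1+\psi_n$ satisfies (U1) and (U2). By Claim \ref{cl:sign}, adding $\chi_RR_1^{-n}\Phi_n$ does not decrease the absolute values of the differences in question. On $\Gamma_\theta\cap\{|w|\ge R_2\}$, the lower bound $c'((x_\theta+c)/R_1)^n$ dominates any fixed multiple of a fixed power of $|w|$ when $n$ is large, and hence it dominates $U_1+\psi_n$. So $U$ satisfies (U1) and (U2) with no restriction on $\varrho$. For large $n$ we thus have:
\begin{enumerate}[\rm (a)]
\item $(z,h)$ is injective on $S$, and $h^{-1}(h(p_j))=\{p_j\}$ for $j\ge1$.
\item At each $q_i$, $i\ge1$, one of the forms $dU\pm\imath\,dV$ vanishes. At each $p_j$, $j\ge1$, one of them vanishes to order $2$. As $dV\ne0$ at these points, $h$ is a local diffeomorphism there, and $(z,h)$ is an immersion.
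\item The map $P\mapsto\big((\int_{\gamma_i}P(z)\,dU)_i,\ (P'(z(p_j)))_j\big)\in\C^{2g+m}$ is surjective on the polynomials of degree at most $2g+m$.
\end{enumerate}
For (c), note that the $\gamma_i$ are homologous in $S$ to loops in $\{\varrho\le R\}$, where $U\to U_1$.

Fix such an $n$, with $k-2\ge2g+m$ and with $A$ exceeding $n_0$ and the pole order of $U_1$. Then $U=\kappa w^A(1+O(1/w))$, where $\kappa=JR_1^{-n}e^{-\imath n\theta}$ for any $\theta\in\Theta$. Suppose that $\Re(\lambda w^B)$ takes the same value at $e^{\imath\theta}$ and at $\omega e^{\imath\theta}$. Then $\theta\in\Theta$, with associated value $\omega$. Since $\omega^A=\omega$, the values of $\Re(\kappa w^A)$ at these two points differ by $JR_1^{-n}s_\theta\ne0$. This proves (P2). If $m=0$, the proof is complete.

\step{Step 6: Creation of the remaining ends.}
Let $f_1$ be a meromorphic function with simple poles at $p_1,\ldots,p_m$, pole order at most $2g<d$ at $p_0$, and no other poles. Choose $a\in\C$ such that the numbers $\Re(az(p_j))$ are distinct. For small $\delta>0$ set
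\[
z_\delta=z+\delta f_1,\qquad V_\delta=V+\delta az .
\]
The form $dz_\delta$ has $N+2m$ zeros in $M$, all simple: one near each $q_i$, $i\ge1$, and two near each $p_j$, $j\ge1$.

We look for $f\in H^0(\Sigma,\Ocal(n_0p_0))$ such that $d(U+f)\pm\imath\,dV_\delta$ vanishes at each of these zeros, with the sign given by (b) at the nearby point. Write the two equations near $p_j$, in a local coordinate, as the vanishing of one value and of the divided difference. As $\delta\to0$, this linear system converges to the conditions in (b) for $U+f$. The limit system has maximal rank, by the choice of $n_0$, and is solved by $f=0$. Hence there are solutions $f_\delta\to0$. Set $U_\delta=U+f_\delta$ and $h_\delta=(\Re U_\delta,\Re V_\delta)$.

We check that $z_\delta,U_\delta,V_\delta$ satisfy the proposition for small $\delta$. Conditions (P3) and (P4) hold by construction, since $v(p_j)=0$. The leading terms at $p_0$ have not changed, so (P2) holds, with error terms that are uniform in $\delta$. For a polynomial $P$,
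\[
\delta^{-1}\operatorname{Res}_{p_j}\big(P(z_\delta)\,dU_\delta\big)\longrightarrow P'(z(p_j))\operatorname{Res}_{p_j}(f_1\,dU)\quad\text{as }\delta\to0,
\]
and the last residue is nonzero. The $\gamma_i$, together with small loops around $p_1,\ldots,p_m$, form a basis of $H_1(M,\Z)$. So (c) gives (P5).

At the zeros of $dz_\delta$ we have $dU_\delta=\pm\imath\,dV_\delta\ne0$, so $(z_\delta,h_\delta)$ is an immersion. Suppose that it identifies two points $x_\delta\ne y_\delta$ for a sequence $\delta\to0$, and let $x,y\in\Sigma$ be their limits along a subsequence. By (P2), $|h_\delta|$ tends to infinity at $p_0$ uniformly in $\delta$. Hence, if one limit is $p_0$, then both are. In that case, dividing the components of $h_\delta$ by $|z_\delta|^{A/d}$ and $|z_\delta|^{B/d}$ and passing to the limit contradicts (P2).

Therefore $x,y\in S$ and $h(x)=h(y)$. If one of the two points is some $p_j$, then so is the other, by (a). This is impossible, since by (b) the maps $h_\delta$ are injective on a fixed neighborhood of $p_j$. So $x,y\in M$ and $z(x)=z(y)$, whence $x=y$ by (a). This is impossible as well, because near $x$ the maps $(z_\delta,h_\delta)$ converge smoothly to an immersion. This proves (P1) and Proposition \ref{pr:harmonic}. \qed

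\section{Proof of Theorem \ref{th:R4}}\label{sec:R4}

Let $d,k,l,z,U,V$ be given by Proposition \ref{pr:harmonic}, and set
\[
a=\frac Ad=k-1+\frac1d,\qquad b=\frac Bd=l-\frac1d,\qquad c=\frac{k^2}{2k-1}.
\]

\step{Step 1: The minimal immersions.}
Let $P_1$ be a monic polynomial of degree $k$, and let $P_2(z)=e^{\imath}z^l$. Set $H_1=P_1(z)+U$ and $H_2=P_2(z)+V$. By (P1), $(z,\Re H_1,\Re H_2)$ is an injective immersion of $M$. By (P4), the form
\begin{equation}\label{eq:dG}
\frac{dH_1^2+dH_2^2}{dz}=\big(P_1'(z)^2+P_2'(z)^2\big)dz+2P_1'(z)\,dU+2P_2'(z)\,dV+\frac{dU^2+dV^2}{dz}
\end{equation}
is holomorphic on $M$. The first summand is exact. By (P5) we can choose the lower coefficients of $P_1$ so that the whole form equals $dG$ for a regular function $G$ on $M$. For $\epsilon>0$ define
\[
X_\epsilon=\big(z-\epsilon^2\overline G,\ 2\epsilon\Re H_1,\ 2\epsilon\Re H_2\big):M\to\C\times\R^2=\R^4 .
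\]
This is the real part of the regular map $\big(z-\epsilon^2G,\,-\imath(z+\epsilon^2G),\,2\epsilon H_1,\,2\epsilon H_2\big)$. The differential of the latter is null by \eqref{eq:dG}, has no zeros by (P1), and has a pole at every point of $E$. Thus $X_\epsilon$ is a proper conformal minimal immersion of finite total curvature and vanishing flux. It remains to show that it is injective for small $\epsilon$.

Suppose not. Then there are a sequence $\epsilon\to0$ and points $p\ne p'$, depending on $\epsilon$, with $X_\epsilon(p)=X_\epsilon(p')$. We pass to subsequences freely. Set $r=|z(p)|$ and $r'=|z(p')|$, and assume that $r\ge r'$. If $r$ stays bounded, then $p$ and $p'$ stay in a compact subset of $M$. There $(z-\epsilon^2\overline G,\Re H_1,\Re H_2)$ converges smoothly to an injective immersion, which is a contradiction. So $r\to\infty$.

\step{Step 2: The limit surface.}
At every end of $M$ we have
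\begin{equation}\label{eq:lead}
H_1=z^k(1+o(1)),\quad H_2=e^{\imath}z^l(1+o(1)),\quad G=cz^{2k-1}(1+o(1)).
\end{equation}
The leading terms satisfy the identity
\[
|z-c\epsilon^2\bar z^{2k-1}|^2+c\,(2\epsilon\Re z^k)^2=\big(|z|+c\epsilon^2|z|^{2k-1}\big)^2 .
\]
Since $2\sqrt c\,\epsilon|z|^k\le|z|+c\epsilon^2|z|^{2k-1}$, it follows that
\[
|z-\epsilon^2\overline G|^2+c\,(2\epsilon\Re H_1)^2=\big(|z|+c\epsilon^2|z|^{2k-1}\big)^2(1+o(1))
\]
as $|z|\to\infty$, uniformly in $\epsilon$. The left-hand side has the same value at $p$ and $p'$. Hence $r'\to\infty$ and $r'/r\to1$.

Write $\zeta=z(p)/r$, $\zeta'=z(p')/r$, and $\tau=c\epsilon^2r^{2k-2}$. We may assume that $\tau/(1+\tau)\to t\in[0,1]$, $\zeta\to e^{\imath(\theta+\varphi)}$, and $\zeta'\to e^{\imath(\theta-\varphi)}$. The rescaled map
\[
\Ycal_\epsilon=\Big(\frac{z-\epsilon^2\overline G}{r(1+\tau)},\ \frac{\Re H_1}{r^k}\Big):M\to\C\times\R
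\]
and the function $r^{-l}\Re H_2$ take equal values at $p$ and $p'$. By \eqref{eq:lead}, in the variable $\xi=z/r$ and on each branch of $z^{-1}$, they converge smoothly near every $\xi\ne0$ to
\[
\Ycal(\xi)=\big((1-t)\xi-t\bar\xi^{2k-1},\ \Re\xi^k\big)\quad\text{and}\quad\Re(e^{\imath}\xi^l).
\]
In the limit we therefore obtain
\begin{gather}
(1-t)e^{2\imath k\theta}\sin\varphi+t\sin((2k-1)\varphi)=0,\label{eq:e1}\\
\sin(k\theta)\sin(k\varphi)=0,\qquad \sin(l\theta+1)\sin(l\varphi)=0.\label{eq:e2}
\end{gather}

We claim that $\sin\varphi=0$. Suppose otherwise. If $\sin(k\varphi)=0$, then \eqref{eq:e1} gives $(1-t)e^{2\imath k\theta}=t$, and so $e^{2\imath k\theta}=1$. If $\sin(k\varphi)\ne0$, the same conclusion follows from \eqref{eq:e2}. In both cases $\theta\in\pi\mathbb Q$, so $\sin(l\theta+1)\ne0$ and $\sin(l\varphi)=0$. Since $l\mid k-1$, this implies $\sin((2k-1)\varphi)=\sin\varphi$. Now \eqref{eq:e1} reads $\sin\varphi=0$, a contradiction.

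Thus $\zeta$ and $\zeta'$ have a common limit $\zeta_0$, with $|\zeta_0|=1$.

\step{Step 3: Separation of nearby sheets.}
For $y\in\C$ we have
\begin{equation}\label{eq:dY}
d\Ycal_{\zeta_0}(\zeta_0^{1-k}y)=\Big(\zeta_0^{1-k}\big((1-t)y-t(2k-1)\bar y\big),\ k\Re y\Big).
\end{equation}
If this vanishes, then $\bar y=-y$, and hence $y=0$. So $d\Ycal_{\zeta_0}$ is injective.

We may assume that $p=s(r\zeta)$ and $p'=s'(r\zeta')$, where $s$ and $s'$ are fixed branches of $z^{-1}$ on a truncated sector around the ray through $\zeta_0$. Let $p''=s(r\zeta')$, and write $\Delta f=f(p')-f(p'')$ for any map $f$ on $M$. Since $\Ycal_\epsilon(p')=\Ycal_\epsilon(p)$, smooth convergence on the branch $s$ gives
\begin{equation}\label{eq:tangent}
d\Ycal_{\zeta_0}(\zeta'-\zeta)+\Delta\Ycal_\epsilon=o(|\zeta'-\zeta|).
\end{equation}
In particular, $|\zeta'-\zeta|=O(|\Delta\Ycal_\epsilon|)$. Arguing in the same way with $r^{-l}\Re H_2$, and noting that $\Delta H_2=\Delta V$, we get
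\begin{equation}\label{eq:fourth}
r^{-l}\,\Re\Delta V=O(|\zeta'-\zeta|).
\end{equation}

Assume first that both $s$ and $s'$ lead to ends in $\{p_1,\ldots,p_m\}$, or that $s=s'$. If $s=s'$, then $\Delta\Ycal_\epsilon=0$, so $\zeta=\zeta'$ and $p=p'$, which is excluded. So they lead to ends $p_i\ne p_j$ with $i,j\ge1$, where $U$ and $V$ are holomorphic. The first summand in \eqref{eq:dG} is the same on both branches, and so $\Delta G=O(r^{k-1})$. Also $\Delta H_1=O(1)$. Hence $\Delta\Ycal_\epsilon=O(r^{-k})$, and \eqref{eq:fourth} gives $\Re\Delta V=O(r^{l-k})\to0$. This contradicts (P3).

In the remaining case, $s\ne s'$ and at least one of them leads to $p_0$. Set $w_0=\lim r^{-1/d}w(p'')$ if $s$ leads to $p_0$, and $w_0=0$ otherwise. Define $w_0'$ in the same way from $s'$ and $p'$. Then $w_0$ and $w_0'$ are distinct points of $\{0\}\cup\{w:w^d=\zeta_0\}$. Set
\[
x=\kappa\big((w_0')^A-w_0^A\big),\qquad x'=\lambda\big((w_0')^B-w_0^B\big).
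\]
On each branch, $U$, $V$, and $G$ have convergent Puiseux expansions in $z$. As $a<k$ and $b<l<k$, the leading contribution to $\Delta G$ comes from the term $2P_1'(z)\,dU$ in \eqref{eq:dG}. Thus
\begin{gather*}
\Delta H_1=r^a(x+o(1)),\qquad \Delta V=r^b(x'+o(1)),\\
\Delta G=\frac{2ka}{k+a-1}\,r^{k+a-1}\big(\zeta_0^{k-1}x+o(1)\big),
\end{gather*}
and consequently
\begin{equation}\label{eq:DY}
r^{k-a}\Delta\Ycal_\epsilon\longrightarrow\Big(-t(2k-1)\frac{2a}{k(k+a-1)}\,\zeta_0^{1-k}\bar x,\ \Re x\Big).
\end{equation}
It follows that $|\zeta'-\zeta|=O(r^{a-k})$. Since $d\ge3$, we have $a-k=-1+1/d<-1/d=b-l$. So \eqref{eq:fourth} forces $\Re x'=0$.

Finally, we may assume that $r^{k-a}(\zeta'-\zeta)\to\zeta_0^{1-k}y$ for some $y\in\C$. By \eqref{eq:dY}, \eqref{eq:tangent}, and \eqref{eq:DY},
\[
(1-t)y-t(2k-1)\Big(\bar y+\frac{2a}{k(k+a-1)}\,\bar x\Big)=0,\qquad k\Re y+\Re x=0 .
\]
Taking real parts and eliminating $\Re x$ gives
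\[
\Big(1-t+t(2k-1)\,\frac{a-k+1}{k+a-1}\Big)\Re y=0 .
\]
The factor in parentheses is positive for every $t\in[0,1]$, because $a>k-1$. Hence $\Re y=0$, and so $\Re x=0$. But $\Re x=\Re x'=0$ contradicts (P2). Therefore $X_\epsilon$ is injective for all small $\epsilon>0$, and Theorem \ref{th:R4} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AF14} A. Alarc\'on and F. Forstneri\v c, Null curves and directed immersions of open Riemann surfaces, {\em Invent. Math.} 196 (2014), 733--771.

\bibitem{AFL16} A. Alarc\'on, F. Forstneri\v c, and F. J. L\'opez, Embedded minimal surfaces in $\R^n$, {\em Math. Z.} 283 (2016), 1--24.

\bibitem{AFL20} A. Alarc\'on, F. Forstneri\v c, and F. J. L\'opez, New complex analytic methods in the study of non-orientable minimal surfaces in $\R^n$, {\em Mem. Amer. Math. Soc.} 264 (2020), no.\ 1283.

\bibitem{AFLbook} A. Alarc\'on, F. Forstneri\v c, and F. J. L\'opez, {\em Minimal surfaces from a complex analytic viewpoint}, Springer, Cham, 2021.

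\bibitem{ALa} A. Alarc\'on and F. L\'arusson, Regular immersions directed by algebraically elliptic cones, arXiv:2312.02795.

\bibitem{AL22} A. Alarc\'on and F. J. L\'opez, Algebraic approximation and the Mittag-Leffler theorem for minimal surfaces, {\em Anal. PDE} 15 (2022), 859--890.

\bibitem{ALh} A. Alarc\'on and F. J. L\'opez, Proper harmonic embeddings of open Riemann surfaces into $\R^4$, arXiv:2206.03566.

\bibitem{AL26} A. Alarc\'on and F. J. L\'opez, Complete non-orientable minimal surfaces of finite total curvature: Approximation and interpolation, arXiv:2610.08163.

\bibitem{AV} A. Alarc\'on and T. Vrhovnik, The Mittag-Leffler theorem for proper minimal surfaces and directed meromorphic curves, arXiv:2411.16268.

\bibitem{Bishop} E. Bishop, Subalgebras of functions on a Riemann surface, {\em Pacific J. Math.} 8 (1958), 29--50.

\bibitem{CO} S.-S. Chern and R. Osserman, Complete minimal surfaces in euclidean $n$-space, {\em J. Analyse Math.} 19 (1967), 15--34.

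\bibitem{Huber} A. Huber, On subharmonic functions and differential geometry in the large, {\em Comment. Math. Helv.} 32 (1957), 13--72.

\bibitem{JM} L. P. Jorge and W. H. Meeks III, The topology of complete minimal surfaces of finite total Gaussian curvature, {\em Topology} 22 (1983), 203--221.

\bibitem{Kluitmann} P. Kluitmann, Hurwitz action and finite quotients of braid groups, in {\em Braids}, Contemp. Math. 78, Amer. Math. Soc., 1988, 299--325.

\bibitem{Lopez} F. J. L\'opez, Uniform approximation by complete minimal surfaces of finite total curvature in $\R^3$, {\em Trans. Amer. Math. Soc.} 366 (2014), 6201--6227.

\bibitem{LR} F. J. L\'opez and A. Ros, On embedded complete minimal surfaces of genus zero, {\em J. Differential Geom.} 33 (1991), 293--300.

\bibitem{MP} M. Mulazzani and R. Piergallini, Lifting braids, arXiv:math/0107117.

\bibitem{Pirola} G. P. Pirola, Algebraic curves and non-rigid minimal surfaces in the Euclidean space, {\em Pacific J. Math.} 183 (1998), 333--357.

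\bibitem{Royden} H. L. Royden, Function theory on compact Riemann surfaces, {\em J. Analyse Math.} 18 (1967), 295--327.

\bibitem{SV1} M. Soret and M. Ville, A link at infinity for minimal surfaces in $\R^4$, arXiv:1412.0601.

\bibitem{SV2} M. Soret and M. Ville, Minimal tori in $\R^4$, arXiv:2507.12914.

\end{thebibliography}

\end{document}
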